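\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\divi}{div}

\title[Rational curves through singular strata]{Rational curves through singular strata and coisotropic subvarieties of primitive symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective locally trivial deformation of a singular moduli space of sheaves on a K3 surface with Mukai vector $kw$, where $w$ is primitive of square $2e$. Its dimension is $2N$ with $N=ek^2+1$. We prove that, outside finitely many polarized families, $X$ satisfies Voisin's conjecture on coisotropic subvarieties in every codimension $i$ with $C_ek^{3/2}\le i\le N-ek$, where $C_e$ depends only on $e$. The proportion of codimensions covered tends to $1$ as $k$ grows, and the result includes varieties of Picard number one. The subvarieties are swept out by rational curves passing through the singular locus.
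\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
On a projective K3 surface all points on rational curves have the same class in the Chow group. Voisin \cite{Voi} proposed the following counterpart in higher dimension: a projective irreducible holomorphic symplectic manifold of dimension $2N$ should contain, for each $1\le i\le N$, a subvariety of codimension $i$ fibred by constant cycle subvarieties of dimension $i$. Such subvarieties are coisotropic, and they are meant to split the conjectural Bloch--Beilinson filtration on zero-cycles.

The question makes equal sense for primitive symplectic varieties, the singular analogues of these manifolds \cite{BL}. The basic examples are the moduli spaces of sheaves on a K3 surface with Mukai vector $kw$, where $k\ge2$, $w$ is primitive and $w^2=2e>0$. We say that their locally trivial deformations are \emph{of type $(k,e)$}. They have dimension $2N$, where
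\[
N=ek^2+1.
\]
Throughout we assume $(k,e)\ne(2,1)$. This excludes only O'Grady's singular tenfold, the one case with a symplectic resolution.

\subsection{Coisotropic subvarieties in locally complete families}
Voisin's conjecture is known for Hilbert schemes of K3 surfaces \cite{Voi}, for generalized Kummer varieties \cite{Lin} and for smooth moduli spaces of stable objects on K3 surfaces \cite{SYZ}. See \cite{LL,MPP} for recent work on twisted K3 surfaces and abelian surfaces. In dimension at least four all these varieties have Picard number at least two. The general member of a polarized family has Picard number one and comes with no surface. There the conjecture has been verified for particular families with explicit models, such as varieties of lines on cubic fourfolds \cite{Voi}.

For polarizations of unbounded degree, the existing method treats $i=1$. Charles, Mongardi and Pacienza \cite{CMP} showed that a rational curve ruling a divisor deforms along its Hodge locus. Lehn, Mongardi and Pacienza \cite{LMP} extended this to singular varieties and found uniruled divisors in infinitely many polarized families of type $(k,e)$. Bertini and Grossi \cite{BG} obtained them on all projective locally trivial deformations of O'Grady's singular sixfold. For $i\ge2$, a rational curve lying in a coisotropic subvariety may well deform while the subvariety does not. We refer to \cite{LP} for the deformation theory of the subvarieties themselves.

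\subsection{Main results}
We call a subvariety of $X$ \emph{linked} if any two of its points are joined by a chain of rational curves in $X$. A linked subvariety is a constant cycle subvariety. A \emph{Voisin subvariety of codimension $i$} is an irreducible subvariety of codimension $i$ which meets the regular locus and is swept out by linked subvarieties of dimension $i$.

\begin{theorem}\label{main}
For every $e\ge1$ there is a constant $C_e$, and for every type $(k,e)$ there is an integer $d_0$, with the following property. Let $(X,h)$ be a polarized primitive symplectic variety of type $(k,e)$, with $h$ primitive and $q(h)\ge d_0$. Then $X$ contains a Voisin subvariety of codimension $i$ for every $i$ such that
\[
C_e\,k^{3/2}\le i\le N-ek .
\]
\end{theorem}

For fixed $e$, Voisin's conjecture thus holds in all but $O(N^{3/4})$ of the $N$ codimensions. The bound on $q(h)$ discards finitely many polarized families of each type. It imposes no condition on a projective $X$ of Picard number at least two, since such an $X$ has primitive ample classes of arbitrarily large square. We do not obtain the whole conjecture; Section~\ref{remaining} explains what is left.

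Theorem~\ref{main} follows from a more precise statement, which is of interest also for small $k$.

\begin{theorem}\label{precise}
Let $(X,h)$ be as in Theorem~\ref{main}. Let $k=k_1+\dots+k_l$ be a partition with $l\ge2$, having $r$ parts equal to $1$, and put
\[
c=2e\sum_{i<j}k_ik_j-l+1 .
\]
Then $X$ contains Voisin subvarieties of codimensions $c,c+1,\dots,c+r$.
\end{theorem}

For example, type $(4,1)$ has $N=17$, and we obtain every codimension from $5$ to $13$.

The idea is to use the singularities. A partition of $k$ defines a stratum $\Sigma\subset X$ of codimension $2c$, which survives in every locally trivial deformation. In a \emph{local} symplectic resolution, its preimage has codimension only $c$. Rational curves meeting $\Sigma$ are therefore expected to move in dimension $2N-c-1$. This is exactly what is needed to sweep out a subvariety of codimension $c$ all of whose points are linked to $\Sigma$. We construct families of this dimension on Beauville--Mukai systems and deform them.

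Two ingredients are classical. The dimension count along the Hodge locus goes back to Ran \cite{Ran}; see also \cite{CMP}. Varying the class of a curve by attaching chains of curves in singular fibres is the device of Bryan and Leung \cite{BrL} for elliptic K3 surfaces.

\subsection{Structure of the paper}
Section~\ref{prelim} collects what we need on strata, linked subvarieties and lattices. In Section~\ref{curves} we prove a deformation criterion for rational curves through a stratum, and we construct curves satisfying it. In Section~\ref{orbits} we show that their classes reach all but finitely many monodromy orbits, and we prove the two theorems.

\section{Preliminaries}\label{prelim}

\subsection{Primitive symplectic varieties and their strata}
We work over $\CC$. A primitive symplectic variety is a compact K\"ahler variety $X$ with symplectic singularities such that $H^1(X,\cO_X)=0$ and $H^0(X^{\rm reg},\Omega^2)=\CC\sigma$. We write $q$ for its Beauville--Bogomolov--Fujiki form.

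By \cite{BL}, $X$ has a universal locally trivial deformation $\cX\to T$ over a smooth germ, and the local Torelli theorem holds. In particular, a nonzero Hodge class $\beta\in H^2(X,\ZZ)^\vee$ stays of Hodge type along a smooth hypersurface $\Hdg_\beta\subset T$. Polarized primitive symplectic varieties of given type and degree have a quasi-projective moduli space, whose connected components are irreducible.

Taking singular loci repeatedly stratifies $X$. By \cite{Kal}, the connected strata are the symplectic leaves of $X$. Moreover, if a smooth projective variety maps generically into a stratum, the pullback of the class $\sigma\in H^{2,0}(X)$ is the pullback of the symplectic form of that stratum. Local trivializations preserve the stratification, so a stratum $\Sigma$ of $X$ extends to a stratum $\Sigma_t$ of each nearby fibre $X_t$.

Let $S$ be a K3 surface with $\Pic(S)=\ZZ H$ and $H^2=2e$. Fix $\chi\in\{1,\dots,2e\}$ and put $w=(0,H,\chi)$. Let $M_{jw}$ be the moduli space of semistable sheaves with Mukai vector $jw$.

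\begin{theorem}[{\cite{PR1,PR2}}]\label{PR}
The variety $M_{kw}$ is a projective primitive symplectic variety of dimension $2N$, whose locally trivial deformation class depends only on $(k,e)$. The Mukai homomorphism is a Hodge isometry $\lambda\colon w^\perp\to H^2(M_{kw},\ZZ)$.
\end{theorem}

Stable sheaves are smooth points of $M_{kw}$, and $M_w$ is a manifold of $\mathrm{K3}^{[e+1]}$-type. Fix a partition $k=k_1+\dots+k_l$ with $l\ge2$, and put
\[
g_j=ek_j^2+1,\qquad m=g_1+\dots+g_l,\qquad c=N-m .
\]
This $c$ is the number in Theorem~\ref{precise}. Let $\Sigma\subset M_{kw}$ be the locus of sums $L_1\oplus\dots\oplus L_l$ of pairwise non-isomorphic stable sheaves $L_j\in M_{k_jw}$. It has dimension $2m$.

\begin{definition}
A point $x$ of a stratum $\Sigma$ of codimension $2c$ is \emph{resolvable} if it has an analytic neighbourhood $U$ with a projective crepant resolution $\rho\colon\widetilde U\to U$ such that $\rho^{-1}(\Sigma\cap U)$ has pure codimension $c$.
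\end{definition}

\begin{lemma}\label{local}
The locus $\Sigma\subset M_{kw}$ is a stratum, and its points are resolvable.
\end{lemma}

\begin{proof}
By \cite{AS,BZ}, the germ of $M_{kw}$ at $\bigoplus L_j$ is the germ at the origin of the affine quiver variety of the Ext-quiver, with dimension vector $(1,\dots,1)$. This identification respects polystable types. The quiver has $g_j$ loops at the vertex $j$ and $2ek_ik_j$ edges between $i$ and $j$. The loops split off, so the germ is $\CC^{2m}\times Q_0$, where $Q_0$ is the variety of the quiver without loops. The locus $\Sigma$ corresponds to $\CC^{2m}\times\{0\}$. This is a symplectic leaf, because there are no invariants of degree one on $Q_0$.

Any two vertices are joined by at least two edges, so simple representations exist. A generic stability parameter therefore gives a projective symplectic resolution $Q_\theta\to Q_0$. Its central fibre is the quotient of an open subset of Lusztig's nilpotent variety by a freely acting torus of dimension $l-1$. For a quiver without loops the nilpotent variety is purely Lagrangian \cite{Lus,Nak}, here of dimension $\sum_{i<j}2ek_ik_j$. Hence the central fibre has pure dimension $c$, while $\dim Q_\theta=2c$.
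\end{proof}

\begin{lemma}\label{product}
Let $X_t$ be a small locally trivial deformation of $M_{kw}$. The direct sum map deforms to a finite surjective morphism $Y_1\times\dots\times Y_l\to\overline{\Sigma}_t$, where $Y_j$ is a small locally trivial deformation of $M_{k_jw}$.
\end{lemma}

\begin{proof}
Let $r_a$ be the number of parts equal to $a$. The direct sum map from $V=\prod_a\Sym^{r_a}M_{aw}$ to $\overline\Sigma$ is finite and birational, so it is the normalization. The normalizations of the $\overline\Sigma_t$ thus form a locally trivial deformation of $V$.

The map $\prod_jM_{k_jw}\to V$ is \'etale in codimension one, and each factor satisfies $H^0(\mathcal T)=H^1(\cO)=0$, where $\mathcal T$ is the tangent sheaf. Taking invariants in the K\"unneth formula gives
\[
H^1(V,\mathcal T_V)=\bigoplus_{r_a>0}H^1(M_{aw},\mathcal T_{M_{aw}}).
\]
Deforming the $M_{aw}$ therefore produces a locally trivial family over a smooth base with bijective Kodaira--Spencer map. Such a family is versal among locally trivial deformations.
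\end{proof}

\subsection{Linked subvarieties}
Let $X$ be a projective primitive symplectic variety of dimension $2N$. We say that $X$ \emph{satisfies} $(V_i)$ if it contains a closed subset of dimension at least $2N-i$ which is a union of irreducible linked subvarieties of dimension at least $i$. The next lemma is the argument of Mumford and Voisin \cite{Voi}.

\begin{lemma}\label{mumford}
If $X$ satisfies $(V_i)$, then it contains a Voisin subvariety of codimension $i$. This subvariety is coisotropic, and its general characteristic leaves are algebraic and linked.
\end{lemma}

\begin{proof}
Let $Z$ be a component of maximal dimension of the closed subset. Since $\CC$ is uncountable, an algebraic family of linked subvarieties dominates $Z$. After cutting down the parameter space and making a base change, we obtain smooth projective varieties $W$ and $B$ with $\dim B\le\dim Z-i$, a generically finite surjection $W\to Z$, and a morphism $W\to B$. The latter has a rational section, and its general fibres have linked images in $X$.

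On a generically finite cover of $W$, the chains joining a point to the section form a family. Holomorphic $2$-forms on a ruled variety come from its base. Hence the pullback of $\sigma$ to $W$ comes from $B$, and it has rank at most $\dim Z-i$.

Suppose that the general point of $Z$ lies in a stratum of dimension $2N'$. Then the same rank is at least $2\dim Z-2N'$, so $\dim Z\le 2N'-i$. It follows that $N'=N$ and that all these inequalities are equalities. This proves both assertions.
\end{proof}

\begin{lemma}\label{spread}
If $(V_i)$ holds on a nonempty analytic open subset of a connected component of the polarized moduli space, then it holds on the whole component.
\end{lemma}

\begin{proof}
The members of the component are the fibres of a projective family over an irreducible base, defined over a countable field. An analytic open subset contains a point that is generic over this field. Since $(V_i)$ is an algebraic property, it suffices to show that it specializes.

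Let $Z_0$ be the limit of the closed subset $Z$. It has the same dimension as $Z$. After extending the valuation ring, a given point of $Z_0$ is the limit of a point of $Z$. That point lies on a linked subvariety $F\subset Z$ of dimension at least $i$. The limit of $F$ has pure dimension $\dim F$. Any two of its points are limits of points of $F$, and a limit of chains of rational curves is a connected union of rational curves. So the components of the limit of $F$ are linked.
\end{proof}

\subsection{Lattice theory}
Let $\widetilde\Lambda$ be the Mukai lattice of $S$ and put $\Lambda=w^\perp$. Then
\[
\Lambda\cong U^{3}\oplus E_8(-1)^{2}\oplus\langle-2e\rangle .
\]
We identify $\Lambda$ with $H^2(M_{kw},\ZZ)$ and regard curve classes as elements of $\Lambda^\vee\subset\Lambda\otimes\mathbb Q$.

Since $\widetilde\Lambda$ is unimodular, each $\beta\in\Lambda^\vee$ is the restriction of $\langle b,\cdot\rangle$ for some $b\in\widetilde\Lambda$, which is unique modulo $\ZZ w$. The \emph{residue} $\res(\beta)=\langle b,w\rangle\bmod 2e$ gives an isomorphism $\Lambda^\vee/\Lambda\cong\ZZ/2e$. Two classes with the same residue have squares congruent modulo $2\ZZ$.

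If $h\in\Lambda$ is primitive, then $h/\divi(h)$ is primitive in $\Lambda^\vee$. Here $\divi(h)$ is the positive generator of $q(h,\Lambda)$, and it divides $2e$.

\section{Rational curves through singular strata}\label{curves}

\subsection{A deformation criterion}
In this subsection $X$ is any primitive symplectic variety of dimension $2N$. Let $\Sigma$ be a stratum of dimension $2m<2N$, put $c=N-m$, and let $\rho\colon\widetilde U\to U$ be a resolution at a resolvable point of $\Sigma$. It is an isomorphism over $U^{\rm reg}$. Gluing $\widetilde U$ to $X^{\rm reg}$ gives a holomorphic symplectic manifold $\widetilde X$, in general not compact, with a map to $X$. Put $E=\rho^{-1}(\Sigma\cap U)$.

Let $g\colon(A,a)\to\widetilde X$ be a one-pointed stable map of genus zero with $g(a)\in E$. Assume that its class $\beta\in H^2(X,\ZZ)^\vee$ is nonzero. Let $\cM(g)$ be the germ of deformations of $g$ that keep the marked point on $E$. It comes with an evaluation map $\varepsilon\colon\cM(g)\to\Sigma$.

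\begin{proposition}\label{criterion}
Assume the following.
\begin{enumerate}
\item $\dim\cM(g)\le N+m-1$.
\item Some point of $A$ is isolated in its fibre under the map from the universal curve over $\cM(g)$ to $X$.
\item The fibre of $\varepsilon$ through $g$ has dimension at most $c-1$.
\end{enumerate}
Let $t\in\Hdg_\beta$ be small, with $X_t$ projective. Then there is an irreducible subvariety $\Gamma\subset X_t\times\overline\Sigma_t$ which dominates $\overline\Sigma_t$, whose image in $X_t$ has dimension at least $N+m$, and whose points are pairs joined by a chain of rational curves.
\end{proposition}

\begin{proof}
After shrinking, local triviality gives an open embedding $U\times T\subset\cX$ over $T$. Glue $\widetilde U\times T$ to the locus where $\cX\to T$ is smooth. We obtain a smooth family $\widetilde\cX\to T$ with central fibre $\widetilde X$. In it, $E\times T$ has pure codimension $c$, and $E\times\{t\}$ maps into $\Sigma_t$.

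Since $\widetilde X$ has trivial canonical bundle, $\chi(g^*\mathcal T_{\widetilde X})=2N$. By the usual bound, the pointed deformations of $g$ in the fibres of $\widetilde\cX\to T$ form a germ of dimension at least $2N-2+\dim T$. The space $\widetilde\cX$ is smooth, so incidence with $E\times T$ lowers the dimension by at most $c$. Hence the space of deformations preserving the incidence has an irreducible component $\cM$ through $g$ with
\[
\dim\cM\ge 2N-2-c+\dim T=(N+m-1)+\dim\Hdg_\beta .
\]
The class $\beta$ is algebraic on every fibre to which $g$ deforms, so $\cM$ maps to $\Hdg_\beta$. By (1) and semicontinuity, the fibres of $\cM\to\Hdg_\beta$ near $g$ have pure dimension $N+m-1$. By Remmert's theorem this map is open.

For small $t\in\Hdg_\beta$ we can therefore choose $g_t\in\cM_t$ close to $g$. Conditions (2) and (3) persist at $g_t$, again by semicontinuity of fibre dimension. The universal curve over $\cM_t$ has pure dimension $N+m$. Take an irreducible germ of it at a point as in (2). Its image in $X_t$ has dimension $N+m$. By (3), its image in $\Sigma_t$ has dimension at least $(N+m-1)-(c-1)=2m$.

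The image of this germ in $X_t\times\overline\Sigma_t$ consists of pairs joined by a genus zero stable map to $X_t$ of fixed degree. Such pairs form a closed algebraic subset. We take for $\Gamma$ an irreducible component of this subset containing the image of the germ.
\end{proof}

\subsection{Pencils through a reducible curve}\label{pencils}
We return to $X_0=M_{kw}$ and to the stratum $\Sigma$ of a fixed partition. Let $\pi\colon X_0\to|kH|=\PP^N$ be the support map. Recall that $|k_jH|$ has dimension $g_j$, and that its general member is a smooth curve of genus $g_j$.

For each $j$ choose an ordered set $Z_j$ of $g_j$ general points of $S$. Let $C_j\in|k_jH|$ be the curve through $Z_j$, and put
\[
Z=Z_1\cup\dots\cup Z_l,\qquad C=C_1+\dots+C_l .
\]
The members of $|kH|$ containing $Z$ form a $\PP^c$ passing through $[C]$. Let $\cP$ be the irreducible variety of pairs $(Z,\ell)$, where $\ell$ is a line through $[C]$ in this $\PP^c$. Let $\cQ$ be the irreducible variety of pairs $(C,\ell)$, where $C$ is any sum of members of the $|k_jH|$ and $\ell\subset|kH|$ is any line through $[C]$. Then
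\[
\dim\cP=2m+c-1=N+m-1=\dim\cQ .
\]

\begin{lemma}\label{generalpencil}
The map $\cP\to\cQ$ is generically finite and dominant. For general $(Z,\ell)$ the following hold.
\begin{enumerate}
\item The base scheme of $\ell$ is reduced and lies in the smooth locus of $C$.
\item All members of $\ell$ other than $C$ are integral.
\item The line $\ell$ meets the discriminant transversally at a curve $C^\circ$ whose only singularity is one node.
\end{enumerate}
\end{lemma}

\begin{proof}
As $m\le N$, a set of $m$ general points on a smooth member of $|kH|$ imposes independent conditions on $|kH|$. So for general $Z$, a general member $C'$ through $Z$ is general in $|kH|$, and $Z$ is general on $C'$. In particular $Z$ lies in the finite set $C\cap C'$. This proves the first assertion, and we may take $(C,\ell)$ general in $\cQ$.

Under our assumption on $(k,e)$, the system $|kH|$ is very ample. So (1) follows from Bertini's theorem.

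The non-integral members form the images of $|aH|\times|bH|$ with $a+b=k$ and $a,b\ge1$. These have codimension $2eab-1\ge2$. A general line through $[C]$ meets them nowhere else, which gives (2).

The discriminant is the dual hypersurface of $S$, and its general point is a curve with one node. It is not a cone with vertex $[C]$, since otherwise $S$ would lie in a hyperplane by biduality. Its projection from $[C]$ is therefore dominant and generically \'etale, which gives (3).
\end{proof}

Let $\widetilde S\to\ell$ be the blow-up of the base points, and let $E_z$ be the exceptional curve over $z\in Z$. Since $g_j\ge2$, we can fix \emph{nonzero} integers $n_z$ such that
\begin{equation}\label{degrees}
\sum_{z\in Z_j}n_z=k_j\chi+g_j-1+\sum_{i>j}C_i\cdot C_j\qquad(1\le j\le l).
\end{equation}
Restricting $\mathcal L=\cO_{\widetilde S}(\sum n_zE_z)$ to the fibres gives a flat family of sheaves on $S$ parametrized by $\ell$. Filter $\mathcal L|_C$ by its subsheaves supported on $C_1+\dots+C_j$. The graded pieces are
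\[
L_j=\cO_{C_j}\Bigl(\sum_{z\in Z_j}n_zz\Bigr)\otimes\cO_S\Bigl(-\sum_{i>j}C_i\Bigr).
\]
They are stable, and by \eqref{degrees} the Mukai vector of $L_j$ is $k_jw$. So $\mathcal L|_C$ is semistable and defines the point $\bigoplus L_j$ of $\Sigma$. The other members of the family are line bundles on integral curves, hence stable. We obtain a section
\[
s=s_{Z,\ell}\colon\ell\longrightarrow X_0
\]
of $\pi$, which sends $[C]$ to $\Sigma$ and all other points to $X_0^{\rm reg}$.

\begin{lemma}\label{sweep}
The map $\cP\dashrightarrow\Sigma$ sending $(Z,\ell)$ to $s([C])$ is dominant. The map from the universal line over $\cP$ to $X_0$ is generically finite onto its image.
\end{lemma}

\begin{proof}
On a smooth curve of genus at least $p$, the map $(z_1,\dots,z_p)\mapsto\cO(\sum n_iz_i)$ is generically an immersion if all $n_i\ne0$. Indeed, its differential is that of the Abel--Jacobi map with the columns rescaled.

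Apply this to the $g_j$ points of $Z_j$ on $C_j$. It shows that $L_j$ is a general line bundle of its degree on a general member of $|k_jH|$, independently for each $j$. This is the first assertion.

For a general member $C'$ of $\ell$, the sheaf $s([C'])=\cO_{C'}(\sum n_zz)$ determines $C'$. As $C'$ has genus $N\ge m$, it determines $Z$ up to finitely many choices. Finally $Z$ and $C'$ determine $\ell$.
\end{proof}

\subsection{Attaching vertical chains}
We use the standard description of the compactified Jacobian $\pi^{-1}([C^\circ])$; see \cite{OS}. Let $\nu\colon\widetilde C\to C^\circ$ be the normalization, and let $p',p''$ lie over the node $p$. For a line bundle $M$ of the appropriate degree on $\widetilde C$, consider the kernels of the maps
\[
\nu_*M\longrightarrow M_{p'}\oplus M_{p''}\longrightarrow\CC_p ,
\]
where the second arrow runs through all one-dimensional quotients. They form a rational curve $R_M$, which we call a \emph{ruling}.

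The normalization of $\pi^{-1}([C^\circ])$ is the $\PP^1$-bundle formed by the rulings, over a torsor under $\Pic^0(\widetilde C)$. The fibre itself is obtained by gluing two disjoint sections through the translation by $\cO(p'-p'')$, which is nontrivial. We need three consequences.
\begin{itemize}
\item Every rational curve in the fibre is a ruling.
\item A line bundle on $C^\circ$ lies on exactly one ruling.
\item A ruling meets other rulings only at its two ends, and exactly one other ruling at each end.
\end{itemize}

Let $R_1$ be the ruling through $s([C^\circ])$. Let $R_2,R_3,\dots$ be the successive rulings in one direction, with repetitions if the translation has finite order. For $n\ge1$ let $A$ be a chain $A_0\cup A_1\cup\dots\cup A_n$ of smooth rational curves. Map $A_0=\ell$ by $s$ and map $A_i$ isomorphically onto $R_i$. Mark the point $a=[C]\in A_0$.

By Lemma~\ref{local} we may form $\widetilde X_0$ at the point $s([C])$. The section $s$ lifts to $\widetilde X_0$ by properness of the resolution. This gives a pointed stable map
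\[
g=g_{Z,\ell,n}\colon(A,a)\longrightarrow\widetilde X_0,\qquad g(a)\in E .
\]

\begin{proposition}\label{rigid}
For every $n\ge1$ one can choose $(Z,\ell)$ so that $g_{Z,\ell,n}$ satisfies the three conditions of Proposition~\ref{criterion}.
\end{proposition}

\begin{proof}
Every deformation of $g$ has degree one over $|kH|$, so it projects onto a line. If its marked point lies on $E$, then this point projects to a sum of members of the $|k_jH|$. We thus have a holomorphic map $\cM(g)\to\cQ$. We claim that $g$ is isolated in its fibre.

Let $g_\tau$ be a small arc in this fibre, with $g_0=g$. Each $g_\tau$ has exactly one component not contracted by $\pi$, and this component is a section $s_\tau$ over the fixed line $\ell$. There are only countably many such sections. Indeed, $\widetilde S\to\ell$ has a section, so each of them comes from a line bundle on the generic fibre, and $\Pic(\widetilde S)$ is countable. Hence one section occurs for uncountably many $\tau$. It is then contained in the image of every $g_\tau$, and so $s_\tau=s$ for all $\tau$.

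If the node $A_0\cap A_1$ were smoothed, the limit of the horizontal components would contain $R_1$. This is impossible, since their image is always $s(\ell)$. So this node persists. The rest of the curve is connected, and it lies in one fibre of $\pi$ over a point of $\ell$ close to $[C^\circ]$. The other fibres near $[C^\circ]$ are abelian varieties, so this point is $[C^\circ]$. Each vertical component therefore maps onto a ruling.

The component adjacent to $A_0$ passes through $s([C^\circ])$, so its image is $R_1$. Since $R_2\ne R_1$, the argument just given shows that the node $A_1\cap A_2$ persists. The next component maps onto one of the finitely many rulings meeting $R_1$. By continuity this ruling is $R_2$, and the node maps to the same point as before. Continuing along the chain, we see that all nodes persist and that all components and nodes keep their images. Each component has degree one onto its image, and the marked point lies over $[C]$. Thus $g_\tau\cong g$, which proves the claim.

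It follows that $\dim\cM(g)\le\dim\cQ=N+m-1$. This is condition (1).

Near a general point of $\cP$ the maps $g_{Z,\ell,n}$ form a holomorphic family. Indeed, $C^\circ$ varies holomorphically by Lemma~\ref{generalpencil}(3). The lift to $\widetilde X_0$ is meromorphic on the universal line, so its indeterminacy locus has codimension at least two and does not dominate $\cP$.

Since $\cP\to\cQ$ is generically \'etale, this family embeds a germ of $\cP$ into $\cM(g)$. By (1) its image is an irreducible component. Move $(Z,\ell)$ slightly, so that $g$ lies on no other component. Then the reduced germ $\cM(g)$ is the germ of $\cP$ at a general point. Conditions (2) and (3) now follow from Lemma~\ref{sweep}, since $\dim\cP-\dim\Sigma=c-1$.
\end{proof}

Let $f=\pi^*c_1(\cO(1))$. Up to sign it equals $\lambda(0,0,1)$, and it is nef and isotropic. Let $\beta_0\in\Lambda^\vee$ be the class of $s$, which is the same for all general $(Z,\ell)$.

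\begin{lemma}\label{classes}
The class of $g_{Z,\ell,n}$ is $\beta_n=\beta_0+nf$. It is primitive in $\Lambda^\vee$ and satisfies
\[
q(\beta_n)=q(\beta_0)+2n,\qquad \res(\beta_n)=\res(\beta_0)=\pm\chi .
\]
For large $n$ it is a positive multiple of an ample class.
\end{lemma}

\begin{proof}
The family of sheaves over a ruling is the kernel of a surjection $\nu_*M\boxtimes\cO_{\PP^1}\to\CC_p\boxtimes\cO_{\PP^1}(1)$. So the degree of $\lambda(u)$ on a ruling is $\pm\langle u,(0,0,1)\rangle$. The class of a ruling is therefore $\pm f$, and pairing with an ample class shows that the sign is positive.

Since $s$ is a section over a line, $q(\beta_0,f)=1$. Hence $q(\beta_n,f)=1$. This gives the primitivity and the formula for the square.

Write $\beta_0=\langle b,\cdot\rangle$. The vector $b$ is algebraic, say $b=(b_0,b_1H,b_2)$. The equality $q(\beta_0,f)=1$ gives $b_0=\pm1$. Thus $\langle b,w\rangle=2eb_1-b_0\chi\equiv\pm\chi\pmod{2e}$.

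Finally, $X_0$ has Picard number two. An ample class can therefore be written as $x\beta_0+yf$ with $x>0$, and adding a positive multiple of $f$ preserves ampleness.
\end{proof}

\section{Monodromy orbits}\label{orbits}

\subsection{Monodromy and Eichler's criterion}
We use the following facts about varieties of type $(k,e)$.

\begin{enumerate}
\item[(a)] The locally trivial monodromy group consists of the orientation preserving isometries of $\Lambda$ acting as $\pm1$ on $\Lambda^\vee/\Lambda$ \cite{OPR}. It contains the reflection in a generator of $\langle-2e\rangle$, which acts as $-1$.
\item[(b)] Parallel transport between two moduli spaces of this type preserves residues up to sign. Indeed, the most singular locus $M_w\subset M_{kw}$ deforms along, and restriction to it is $k$ times an isometry on $H^2$ \cite{OPR}. The assertion thus reduces to the corresponding one for $\mathrm{K3}^{[e+1]}$-type, proved in \cite[\S9]{Mar}.
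\item[(c)] If a parallel transport operator sends an ample class to an ample class, then the two polarized varieties lie in the same connected component of the moduli space. This is the usual consequence of the global Torelli theorem \cite{BL}; compare \cite[\S7]{Mar} and \cite[\S4.1]{BG}.
\item[(d)] Two primitive vectors of $\Lambda^\vee$ with the same square and residue are related by an orientation preserving isometry of $\Lambda$ acting trivially on $\Lambda^\vee/\Lambda$. This is Eichler's criterion \cite[Proposition~3.3]{GHS}.
\end{enumerate}

Let $h_n$ be the primitive class of $\Lambda$ on the ray of $\beta_n$. Then $\beta_n=h_n/\divi(h_n)$.

\begin{proposition}\label{reach}
Fix a partition of $k$. There is an integer $d_0$ with the following property. Every polarized variety $(X,h)$ of type $(k,e)$ with $h$ primitive and $q(h)\ge d_0$ lies in the same connected component as $(M_{kw},h_n)$, for some $\chi$ and some $n\ge1$ with $h_n$ ample.
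\end{proposition}

\begin{proof}
For each of the $2e$ values of $\chi$, fix the integers $n_z$ and hence the class $\beta_0$. Put $\beta=h/\divi(h)$, so that $q(\beta)\ge q(h)/4e^2$.

By Theorem~\ref{PR}, (b) and Lemma~\ref{classes}, we can choose $\chi$ and a parallel transport to $M_{kw}$ under which $\res(\beta)=\pm\res(\beta_0)$. By (a) we may take the sign to be positive. Then $q(\beta)=q(\beta_0)+2n$ for an integer $n$.

Only finitely many classes $\beta_0$ are involved. So if $d_0$ is large, then $n\ge1$ and $h_n$ is ample. By (d) and (a), a monodromy operator sends $\beta$ to $\beta_n$, and hence $h$ to $h_n$. We conclude by (c).
\end{proof}

\subsection{Main results}
We also need the existence theorem of \cite[Theorem~1.1]{CMP}. For fixed $e$, and outside finitely many components of the moduli space of polarized manifolds of $\mathrm{K3}^{[e+1]}$-type, a multiple of the polarization is the class of an effective divisor with uniruled components.

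\begin{proof}[Proof of Theorem~\ref{precise}]
Choose $d_0$ so that Proposition~\ref{reach} applies to every partition of $k$, and so that $d_0$ exceeds the degrees of the exceptional components in \cite{CMP}. Order the partition so that $k_1=\dots=k_r=1$, and fix $0\le p\le r$. By Proposition~\ref{reach} and Lemmas~\ref{mumford} and~\ref{spread}, it suffices to prove $(V_{c+p})$ for all small polarized deformations $(X_t,h_t)$ of $(M_{kw},h_n)$.

These deformations are parametrized by $\Hdg_{\beta_n}$. Propositions~\ref{criterion} and~\ref{rigid} give a subvariety $\Gamma\subset X_t\times\overline\Sigma_t$. Let $Y=Y_1\times\dots\times Y_l\to\overline\Sigma_t$ be the morphism of Lemma~\ref{product}. Take a component of the preimage of $\Gamma$ in $X_t\times Y$ which dominates $\Gamma$. Cut it by general very ample divisors down to dimension $N+m$. Since $N+m\ge2m$, the result is an irreducible variety
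\[
\Gamma'\subset X_t\times Y
\]
which dominates $Y$ and is generically finite onto its image in $X_t$.

For $j\le r$ the manifold $Y_j$ is of $\mathrm{K3}^{[e+1]}$-type, and $h_t$ pulls back to an ample class on it. The Mukai homomorphism is additive in direct sums, so this class is primitive of square $q(h_n)\ge d_0$. Hence $Y_j$ carries an ample effective divisor $D_j$ with uniruled components. Omitting pullbacks, we have
\[
\Gamma'\cdot D_1\cdots D_p\cdot h_t^{\,N+m-p}>0 .
\]
To see this, replace the $D_j$ by general members of very ample multiples. Since $\Gamma'$ dominates $Y$, their intersection with $\Gamma'$ has dimension $N+m-p$ and meets the open set where $\Gamma'\to X_t$ is quasi-finite.

The intersection product is supported on the part of $\Gamma'$ lying over $D_1\times\dots\times D_p$. So the image of that part in $X_t$ has dimension at least $N+m-p$. This remains true if we replace each $D_j$ by a suitable irreducible component.

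Cover $D_j$ by a family of genus zero stable maps over a projective variety $B_j$ of dimension $\dim Y_j-2$. Put
\[
B=B_1\times\dots\times B_p\times Y_{p+1}\times\dots\times Y_l,\qquad\dim B=2m-2p .
\]
Consider the points $(x,b_1,\dots,b_p,y_{p+1},\dots,y_l)$ of $X_t\times B$ for which there are $y_j$ on the curves $b_j$, for $j\le p$, with $(x,y_1,\dots,y_l)\in\Gamma'$. They form a closed subset. It has an irreducible component $\Psi$ whose image in $X_t$ has dimension at least
\[
N+m-p=2N-(c+p).
\]

The fibres of $\Psi\to B$ embed in $X_t$, and their union is the image of $\Psi$. All their components have dimension at least
\[
(N+m-p)-(2m-2p)=c+p .
\]
They are also linked. Indeed, two points of one fibre are joined by chains of rational curves to the images of two points of $Y$. These two points of $Y$ are in turn joined along the curves $b_1,\dots,b_p$. Hence $X_t$ satisfies $(V_{c+p})$.
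\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\varphi(a)=(a-1)(ea-1)$, so that $ea^2+1=(e+1)a+\varphi(a)$. For a partition of $k$ we then have
\[
m=(e+1)k+\sum_j\varphi(k_j).
\]
Theorem~\ref{precise} covers those $i$ for which $m-r\le N-i\le m$. The partition $(1,\dots,1)$ thus covers $ek\le N-i\le(e+1)k$. It remains to treat
\[
N-i=(e+1)k+u,\qquad 1\le u\le ek^2-C_ek^{3/2}.
\]

Starting from $u$, subtract repeatedly the largest value $\varphi(a)$ with $a\ge2$ that does not exceed the current remainder. Stop when the remainder is smaller than $\varphi(2)=2e-1$, and then add one further part equal to $2$. The chosen parts $a_1,a_2,\dots$ satisfy
\[
u<\sum\varphi(a_j)\le u+2e-1 .
\]
Let $G(u)=\sum a_j$. In the following estimates the implied constants depend only on $e$. Since $a\le2\varphi(a)$ for $a\ge2$, we have $G(u)=O(u)$. Since $\varphi(a)\ge e(a-1)^2$ and $\varphi(a+1)-\varphi(a)=2ea-1$, for $u\ge2e-1$ the first part is at most $\sqrt{u/e}+1$ and leaves a remainder $u'=O(\sqrt u)$. Hence
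\[
G(u)\le\sqrt{u/e}+1+G(u').
\]
This gives first $G(u)=O(\sqrt u)$, and then $G(u)\le\sqrt{u/e}+O(u^{1/4})$.

In our range, $\sqrt{u/e}\le k-\frac{C_e}{2e}\sqrt k$ and $u^{1/4}=O(\sqrt k)$. For $C_e$ large enough we therefore have $G(u)\le k-2e$. Complete the $a_j$ to a partition of $k$ by adding $r\ge2e$ parts equal to $1$. For this partition,
\[
0<m-(N-i)\le2e-1<r,
\]
so Theorem~\ref{precise} applies.
\end{proof}

\subsection{The remaining cases}\label{remaining}
Our method does not reach the two ends of the range. The smallest codimension in Theorem~\ref{precise} is $2e(k-1)-1$, and it comes from the largest singular stratum. The largest is $N-ek$, and it comes from the stratum whose closure is normalized by a $k$-th symmetric power of a manifold of $\mathrm{K3}^{[e+1]}$-type. To go further in the same way, one would need Voisin subvarieties of codimension at least two on that manifold. In particular we do not produce constant cycle Lagrangian subvarieties. The finitely many polarized families with $q(h)<d_0$ are also left open.

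On a smooth variety there is no stratum on which to impose the incidence condition. We therefore obtain no new case of the conjecture for manifolds. On the other hand, Proposition~\ref{criterion} applies to every primitive symplectic variety with a resolvable point, whatever its deformation type.

\end{document}
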